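# A short proof of the Jordan decomposition of symmetric and exterior squares in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korhonen determined the Jordan form of a nilpotent linear map on the symmetric and exterior squares in characteristic two. We give a one-page proof that uses only the Jordan normal form. It rests on one binomial identity and on the homology of a square-zero power of the map. The same argument gives the unipotent formulas of Korhonen and of Gow and Laffey.

## 1. Introduction

Let $K$ be any field of characteristic $2$. We regard a finite-dimensional vector space with a nilpotent endomorphism $e$ as a $K[e]$-module. The Jordan block of size $n\ge 0$ is $W_n=K[e]/(e^n)$, and $M^d$ denotes the direct sum of $d$ copies of $M$. On tensor products, symmetric squares and exterior squares, $e$ acts by the Leibniz rule $e(vw)=(ev)w+v(ew)$.

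We prove the main result of [K1], which is stated there as Theorems 1.6–1.9.

**Theorem 1 (Korhonen).**

**(a)** *Let $q\ge2$ be a power of $2$, let $q/2\le n\le q$, and put $d=n-q/2$. Then*
$$S^2W_n\cong W_q^{\,d}\oplus W_1^{\,d}\oplus S^2W_{q-n},\tag{1}$$
$$\wedge^2W_n\cong W_{q-1}^{\,d}\oplus \wedge^2W_{q-n}.\tag{2}$$

**(b)** *Write $n=\sum_{i=1}^r(-1)^{i+1}2^{\beta_i}$ with $\beta_1>\dots>\beta_r\ge0$. For each $k$ with $\beta_k>0$, put $d_k=2^{\beta_k-1}+\sum_{i>k}(-1)^{k+i}2^{\beta_i}$. Then*
$$S^2W_n\cong W_1^{\lceil n/2\rceil}\oplus\bigoplus_{k:\ \beta_k>0}W_{2^{\beta_k}}^{\,d_k},\qquad 
\wedge^2W_n\cong\bigoplus_{k:\ \beta_k>0}W_{2^{\beta_k}-1}^{\,d_k}.$$

In [K1] the expansion in (b) is taken with $r$ minimal. We will not need minimality.

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [K1]; the sequel [K2] quotes the result from there. That proof first constructs a full Jordan basis of $W_n\otimes W_n$, whose Jordan type was known from Glasby, Praeger and Xia [GPX]. The construction takes five lemmas, including a case analysis of binary expansions that selects a summation range for each chain. The basis is then projected to $S^2W_n$ and counted. This gives (b), from which (a) is deduced.

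For a unipotent Jordan block, Gow and Laffey [GL] found a recursion for the exterior square, and Korhonen [K1, Theorem 1.3] adapted their proof to the symmetric square. These proofs treat even and odd $n$ separately, using induction, tensor induction and restriction for a subgroup of index $2$. Himstedt and Symonds [HS] handle all exterior and symmetric powers in the unipotent case by means of separated Koszul complexes. The unipotent Jordan types differ from the nilpotent ones.

### What is new

The formulas are known, and the contribution is the proof. We prove (1) directly, with no induction and no case distinction. A one-line identity exhibits $d$ blocks of size $q$. A dimension count then shows that the rest of the module is $\ker e^{q/2}/\operatorname{im}e^{q/2}$, which can be read off from the monomial basis. The proof needs no decomposition of a tensor product, no construction of a Jordan basis and no analysis of binary digits.

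Section 2 is the complete proof of Theorem 1. The remaining sections are supplements. Section 3 includes the standard passage to arbitrary nilpotent maps. Section 4 shows that the same computation gives both unipotent formulas, which previously required a different method.

The functor $\ker/\operatorname{im}$ of a square-zero operator is classical. It is known as Margolis homology, and for a group of order $2$ it is Tate cohomology. The passage from $S^2$ to $\wedge^2$ in Step 4 below is Korhonen's, except that we obtain the number of blocks from (1).

## 2. Proof of Theorem 1

Put $h=q/2$ and $\partial=e^h$. If $M$ is a module with $e^qM=0$, then $\partial^2=0$ on $M$, and we may form the $K[e]$-module
$$H(M)=\ker\partial/\operatorname{im}\partial .$$
The functor $H$ respects direct sums, and $H(W_q)=0$.

**Lemma 2.** *Suppose that $e^qM=0$, that $e^{q-1}$ has rank at least $d$ on $M$, and that $\dim M-\dim H(M)=qd$. Then $M\cong W_q^{\,d}\oplus H(M)$.*

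*Proof.* The rank of $e^{q-1}$ is the number of Jordan blocks of size $q$. Hence $M=P\oplus C$ with $P\cong W_q^{\,d}$, and $H(M)\cong H(C)$. Thus $H(C)$ is a subquotient of $C$ with the same dimension as $C$. So $\partial C=0$ and $H(C)=C$. ∎

We apply the lemma to $S=S^2W_n$. Put $m=q-n$, so that
$$n=h+d,\qquad m=h-d.$$
Let $v_0,\dots,v_{n-1}$ be a basis of $W_n$ with $ev_i=v_{i+1}$, where $v_i=0$ for $i\ge n$. In characteristic $2$ the square of a derivation is a derivation. Therefore $\partial$ and $e^q$ obey the Leibniz rule, and in particular $e^qS=0$.

**Step 1: the rank of $e^{q-1}$.** In $K[x,y]$ we have
$$(x+y)^{q-1}=\frac{x^q+y^q}{x+y}=\sum_{j=0}^{q-1}x^jy^{q-1-j}.$$
So the Leibniz rule gives
$$e^{q-1}(v_iv_{i+1})=\sum_{j=0}^{q-1}v_{i+j}\,v_{i+q-j}=v_{i+h}^2. \tag{3}$$
Indeed, the term $j=0$ vanishes, and the terms $j$ and $q-j$ cancel for $0<j<h$. The vectors $v_{i+h}^2$ with $0\le i<d$ are linearly independent, so $e^{q-1}$ has rank at least $d$ on $S$.

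**Step 2: the homology.** Rename the basis of $W_n$ as
$$a_i=v_i,\quad b_i=v_{h+i}\quad(0\le i<d),\qquad c_k=v_{d+k}\quad(0\le k<m).$$
Then $\partial a_i=b_i$ and $\partial b_i=\partial c_k=0$. On $S$, the map $\partial$ sends
$$a_ia_j\mapsto a_ib_j+a_jb_i\ \ (i<j),\qquad a_ib_j\mapsto b_ib_j\ \ (i\le j),\qquad a_ic_k\mapsto b_ic_k, \tag{4}$$
and it kills
$$a_i^2,\qquad c_kc_l\ \ (k\le l). \tag{5}$$
The vectors on both sides of the arrows in (4), together with those in (5), form a basis of $S$. In fact they are the monomial basis, with $a_jb_i$ replaced by $a_ib_j+a_jb_i$ for $i<j$. Hence the classes of the vectors (5) form a basis of $H(S)$.

The action of $e$ on these vectors is
$$e(a_i^2)=0,\qquad e(c_kc_l)=c_{k+1}c_l+c_kc_{l+1},$$
where $c_m$ stands for $v_h$. Each product $c_mc_k=\partial(v_0c_k)$ is zero in $H(S)$. So the classes of the $c_kc_l$ span a copy of $S^2W_m$, and
$$H(S)\cong W_1^{\,d}\oplus S^2W_m.$$

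**Step 3: the dimension count.** Since $n-m=2d$ and $n+m=q$,
$$\dim S-\dim H(S)=\tfrac12(n-m)(n+m+1)-d=qd.$$
Lemma 2 now gives (1).

**Step 4: the exterior square.** By (1), $S^2W_n$ has $2d=n-m$ more Jordan blocks than $S^2W_m$. For every $n\ge2$ we can choose $q$ so that $m<n$. Starting from $S^2W_0=0$ and $S^2W_1=W_1$, induction shows that $S^2W_n$ has exactly $n$ blocks.

Thus the kernel of $e$ on $S^2W_n$ has dimension $n$. It contains the $n$ squares $v_i^2$, so it is their span. In characteristic $2$, the quotient of $S^2W_n$ by the span of the squares is $\wedge^2W_n$. Hence
$$\wedge^2W_n\cong S^2W_n/\ker e\qquad\text{for all } n.$$
Factoring out $\ker e$ shortens every Jordan block by one, so (1) implies (2).

**Step 5: the closed formulas.** We use induction on $r$. If $r=0$ or $\beta_1=0$, then $n\le1$ and (b) is clear. Otherwise take $q=2^{\beta_1}$. The alternating sum
$$m=q-n=2^{\beta_2}-2^{\beta_3}+\cdots$$
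lies between $0$ and $q/2$, so (a) applies, with $d=d_1$. The multiplicities attached to this expansion of $m$ are $d_2,d_3,\dots$, and $d+\lceil m/2\rceil=\lceil n/2\rceil$. Substituting (b) for $m$ into (1) and (2) gives (b) for $n$. This proves Theorem 1. ∎

## 3. Arbitrary nilpotent maps

For any two modules we have
$$S^2(M\oplus M')\cong S^2M\oplus(M\otimes M')\oplus S^2M',$$
and likewise for $\wedge^2$. So Theorem 1 determines the Jordan form of every nilpotent map on $S^2$ and $\wedge^2$, once the products $W_a\otimes W_b$ are known. In [K1, Theorem 1.1 and Proposition 1.4] these are quoted from work of Green, Gow–Laffey and Fossum. For completeness we include the standard argument (compare [HS, §3]).

We use the following form of the elementary divisor theorem.

> **(E)** Every submodule $U$ of $W_q^{\,a}$ is isomorphic to $\bigoplus_{i=1}^aW_{\lambda_i}$ for some $0\le\lambda_i\le q$, and then $W_q^{\,a}/U\cong\bigoplus_{i=1}^aW_{q-\lambda_i}$.

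To see this, apply the Smith normal form to the preimage of $U$ in $K[e]^a$, which contains $e^qK[e]^a$.

**Proposition 3.** *Let $q$ be a power of $2$ and let $a,b\le q$. Then there are $\lambda_1,\dots,\lambda_a$ between $0$ and $q$ such that*
$$W_a\otimes W_{q-b}\cong\bigoplus_{i=1}^aW_{\lambda_i},\qquad W_a\otimes W_b\cong\bigoplus_{i=1}^aW_{q-\lambda_i}.$$

*Proof.* Identify $W_a\otimes W_q$ with $K[x,y]/(x^a,y^q)$, where $e=x+y$. Since $y^q=e^q+x^q$ and $a\le q$, this module is $K[x,e]/(x^a,e^q)\cong W_q^{\,a}$. Now tensor the exact sequence $0\to W_{q-b}\to W_q\to W_b\to0$ with $W_a$ and apply (E). ∎

If $1\le a\le b$ and $b\ge2$, choose $q$ with $q/2<b\le q$. Then $q-b<b$, so the proposition computes all the products $W_a\otimes W_b$ recursively.

## 4. The unipotent case

Let $u$ act on $V_n$ as a unipotent Jordan block of size $n$, and on products by $u(vw)=(uv)(uw)$. Put $t=u-1$, so that $V_n=K[t]/(t^n)$. Lemma 2 and (E) are statements about a single nilpotent map, so they apply with $t$ in place of $e$.

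We also use a standard fact: in a module killed by $t^s$, a submodule isomorphic to $V_s$ is a direct summand.

**Theorem 4** ([K1, Theorem 1.3] and [GL, Theorem 2]). *Let $q\ge2$ be a power of $2$, let $q/2<n\le q$, and put $d=n-q/2$. Then*
$$S^2V_n\cong V_q^{\,d}\oplus V_{q/2}\oplus\wedge^2V_{q-n},\tag{6}$$
$$\wedge^2V_n\cong V_q^{\,d-1}\oplus V_{q-d}\oplus\wedge^2V_{q-n}.\tag{7}$$

*Proof of (6).* Keep the notation $h,m,v_i,a_i,b_i,c_k$ of Section 2, now with $tv_i=v_{i+1}$ and $S=S^2V_n$. Put $\sigma=u^h$ and $\partial=t^h=\sigma-1$. Then $\sigma^2=1$, so $t^qS=0$, and
$$\partial(vw)=(\partial v)w+v(\partial w)+(\partial v)(\partial w).$$

Give $v_iv_j$ the weight $i+j$. The action
$$t(v_iv_j)=v_{i+1}v_j+v_iv_{j+1}+v_{i+1}v_{j+1}$$
differs from that of $e$ only by a term of higher weight. By (3), $t^{q-1}(v_iv_{i+1})$ is therefore $v_{i+h}^2$ plus terms of higher weight. So $t^{q-1}$ has rank at least $d$.

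In Step 2 there are two changes. The image of $a_ia_j$ in (4) gains the term $b_ib_j$, and $a_i^2$ in (5) is replaced by $a_i^2+a_ib_i$. The listed vectors still form a basis of $S$. Hence $H(S)$ has the basis
$$[a_i^2+a_ib_i],\qquad [c_kc_l]\ \ (k\le l), \tag{8}$$
and its dimension is unchanged. Lemma 2 gives $S\cong V_q^{\,d}\oplus H(S)$.

It remains to identify $H(S)$. As before, the classes $[c_kc_l]$ span a copy of $S^2V_m$, because $v_hc_k=\partial(v_0c_k)$ and $v_h^2=\partial(v_0v_h)$ vanish in $H(S)$.

Consider the usual norm map
$$N:V_n\to H(S),\qquad N(v)=[v\cdot\sigma v].$$
It is additive, since $v\cdot\sigma w+w\cdot\sigma v=\partial(v\cdot\sigma w)$. It commutes with $u$, and hence with $t$. We have $N(a_i)=[a_i^2+a_ib_i]$ and $N(c_k)=[c_k^2]$, so $N(v_0),\dots,N(v_{h-1})$ are distinct members of the basis (8).

As $t^h$ kills $H(S)$, these vectors span a submodule $L\cong V_h$, and $L$ is a direct summand of $H(S)$. By (8), the quotient $H(S)/L$ is $S^2V_m$ modulo the span of the squares, which is $\wedge^2V_m$. This proves (6).

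*Proof of (7).* We have $\wedge^2V_n=S/F$, where $F$ is the span of the $v_i^2$. Since $t(v_i^2)=v_{i+1}^2$, the module $F$ is isomorphic to $V_n$ and is generated by $v_0^2$. If $n=q$, then $F$ is a direct summand of $S$, and (7) follows from (6).

Suppose that $n<q$, so that $m\ge1$. Write $S=P\oplus C$ as in the proof of Lemma 2. Then $\ker\partial=\partial P\oplus C$ and $\operatorname{im}\partial=\partial P$, so projection onto $C$ identifies $H(S)$ with $C$. Thus
$$S=P\oplus L\oplus D,\qquad P\cong V_q^{\,d},\qquad D\cong\wedge^2V_m.$$
Let $\pi:S\to L$ be the projection. Then
$$t^{h-1}\pi(v_0^2)=\pi(c_{m-1}^2)=N(v_{h-1})\ne0.$$
So $\pi$ maps $F$ onto $L\cong V_h$. The kernel of $\pi|_F$ is therefore $t^hF\cong V_d$, which lies in $\partial S\subseteq P$. Consequently
$$S/F\cong(P/t^hF)\oplus D.$$
By (E), $P/t^hF\cong V_q^{\,d-1}\oplus V_{q-d}$. This proves (7). ∎

Proposition 3 also holds for the modules $V_n$. In its proof one takes $t=x+y+xy$ and substitutes $y=(t+x)(1+x)^{-1}$. Together with Theorem 4, this determines the Jordan form of every unipotent map on $S^2$ and $\wedge^2$.
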